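# Vacancy Kinetics in Compositionally Complex Materials: Relaxation Spectrum and Absence of a Kinetic Critical Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

**Chemical order in a concentrated alloy is built one vacancy jump at a time. Neural network kinetics (NNK) simulations of this process in NbMoTa have indicated a critical temperature near 800 K, below which ordering is suppressed. Here we treat single-vacancy kinetics analytically, for any number of elements, any finite-range interactions and any bounded barriers that obey detailed balance. We prove that at every positive temperature, every slow relaxation rate of an $N$-site crystal equals the corresponding rate for direct atom exchange divided by $N$, up to a size-independent factor. We also prove that of order $N^{5/3}$ jumps bring the free energy per site within any fixed tolerance of equilibrium from any initial state, and that this exponent is optimal. The jump count remains sufficient for networks that violate detailed balance through errors of order $N^{-1/3}$. It follows that the temperature of maximum ordering energy has no positive limit under continued annealing of large crystals. Diffusion multiplicity affects the prefactors in these laws but cannot produce a transition.**

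## Introduction

Vacancy diffusion controls how short-range order and ordered precipitates develop in compositionally complex alloys (CCAs). Xing, Rupert, Pan and Cao introduced NNK, which passes learned migration barriers to kinetic Monte Carlo[1]. In a 1,024-site NbMoTa cell, they found that B2 order peaks at an intermediate temperature. The peak moved downward as the number of jumps increased to $2\times10^7$. From this trend they inferred a critical temperature near 800 K, which they linked to a maximum in diffusion multiplicity. A first-principles version of NNK has since been used to report a percolation transition near 1,600 K in WMoTa, below which vacancies are confined[2].

Barrier models have improved in parallel. Detailed balance can be built into a network[3], or obtained by combining kinetically resolved barriers[4] with embedded cluster expansions[5]. Finite simulations, however, cannot distinguish a transition from a steep crossover. A related question is whether vacancy motion and direct (Kawasaki) exchange give the same slow kinetics. It has been studied numerically for decades, and marked differences have been found in domain growth[6,7]. The closest rigorous results we know concern one vacancy among noninteracting tiles[8,9] and direct exchange in a random field[10].

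We address these questions for interacting alloys, with no restriction to high temperature. The main difficulty is that a moving vacancy leaves a trail of displaced atoms, whose energy can grow with its length. We construct routes that avoid this cost. We then show that one vacancy can reproduce a simultaneous update of the whole crystal at a cost of order $N$.

## Results

**Kinetic model.** Consider a periodic bcc crystal with $L^3$ cubic cells and $N=2L^3$ sites. It contains one vacancy and $q\ge2$ elements, whose concentrations are bounded below independently of $L$. We formally fill the vacant site with the most abundant element, $a$. A state is then $s=(\eta,x)$, where $\eta$ is the filled configuration and $x$ is the vacant site, with $\eta_x=a$. The number of $a$ sites is $N_a\ge N/q$.

The energy of a state is $H(\eta)+U(s)$. Here $H$ is a translation-invariant sum of interactions among sites at most $r$ apart, and $U$ is a bounded vacancy correction. Distances are measured in lattice constants using the maximum norm, and $r$ is a positive integer. The barriers are bounded and satisfy detailed balance:

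$$E(s\to s')-E(s'\to s)=(H+U)(s')-(H+U)(s).\tag{1}$$

They are otherwise arbitrary. This includes the finite-range constructions of refs. [4,5].

As in NNK, each of the eight jumps is selected with probability $p(s,s')\propto e^{-\beta E(s\to s')}$, where $\beta=1/k_BT$. Jumps follow a unit-rate Poisson clock, so the time $n$ is the mean number of jumps. The equilibrium distribution of the filled crystal at fixed composition is $\mu(\eta)\propto e^{-\beta H(\eta)}$.

Throughout, $L$ is sufficiently large. The letter $C$ denotes a constant of the form $C_0e^{\beta\Delta}$, which may change from line to line. Both $C_0$ and $\Delta$ are independent of $L$ and $T$.

**Relaxation spectrum of vacancy kinetics.** Let $0=\nu_0\le\nu_1\le\cdots$ be the eigenvalues of $1-p$, which are the relaxation rates per jump. Let $0=\lambda_0<\lambda_1\le\cdots$ be the relaxation rates of the filled crystal under direct exchange, in which every nearest-neighbor bond receives heat-bath updates at unit rate.

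**Theorem 1.** *At every $T>0$ and for every exchange eigenvalue $\lambda_k$,*

$$C^{-1}\min(\lambda_k,1)\le N\nu_k\le C\lambda_k.\tag{2}$$

*In particular, the longest relaxation times $\tau_{\rm vac}=1/\nu_1$ and $\tau_{\rm ex}=1/\lambda_1$ satisfy*

$$C^{-1}N\tau_{\rm ex}\le\tau_{\rm vac}\le CN\tau_{\rm ex}.$$

The theorem holds in the solid solution, in ordered phases and at phase transitions. If $\tau_{\rm ex}$ grows as $L^z$ at a B2 transition, then $\tau_{\rm vac}/N$ grows with the same dynamic exponent $z$. If metastability makes $\tau_{\rm ex}$ exponentially large, then $\tau_{\rm vac}$ has the same exponential rate.

**Number of jumps required for chemical ordering.** Local order can approach equilibrium long before the slowest mode relaxes. We measure this approach by the excess free energy per site in units of $k_BT$,

$$h(n)=\frac1N\sum_\eta\rho_n(\eta)\ln\frac{\rho_n(\eta)}{\mu(\eta)},$$

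where $\rho_n$ is the distribution of configurations at time $n$. We now allow the simulation to use predicted barriers $\hat E$ with $|\hat E-E|\le\varepsilon\le k_BT$ for every jump. These predictions need not obey Eq. (1).

**Theorem 2.** *Fix $T_{\min}>0$ and a tolerance $\zeta>0$. There is a constant $A$ such that, for all $T\ge T_{\min}$, all $L\ge A$ and every initial state,*

$$h(n)\le\zeta+A\exp\!\left(-\frac{n}{AN^{5/3}}\right)+A(\beta\varepsilon L)^2.\tag{3}$$

*The exponent is optimal. For $\varepsilon=0$ and each $T>0$, there is a size-independent $c>0$ such that some initial state has $h(n)\ge c$ for all $n\le cN^{5/3}$.*

Equation (3) controls every chemical order parameter. Let $Y$ be an observable, such as the number of Mo–Ta pairs, and let $\langle Y\rangle_t$ be its mean under the distribution proportional to $\mu e^{tY}$. For $t>0$,

$$\frac{\langle Y\rangle_{-t}}N-\frac{h(n)}t\le\frac{\mathbb E_{\rho_n}Y}N\le\frac{\langle Y\rangle_t}N+\frac{h(n)}t.\tag{4}$$

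The kinetic order therefore approaches its equilibrium value wherever the bulk equilibrium value responds continuously to the field $t$.

**Absence of a kinetic critical temperature.** Define the ordering energy $\omega_n(T)=-\mathbb E_{\rho_n}H/N$. For nearest-neighbor pair interactions, it is a linear combination of the order parameters $\delta_{ij}$ of ref. [1], up to an additive constant. With only a Mo–Ta attraction, it measures $\delta_{\rm Mo-Ta}$ itself.

**Corollary 3.** *Suppose that some local rearrangement of atoms changes $H$. For every $T_0>0$ there are $A,c>0$ such that, whenever $L\ge A$, $n\ge AN^{5/3}$ and $\varepsilon\le k_BT_0/(AL)$,*

$$\omega_n(T_0/2)\ge\omega_n(T)+c\qquad\text{for all }T\ge T_0.\tag{5}$$

*This holds for arbitrary initial states, and also when exactly $n$ jumps are performed.*

Continued annealing thus moves the maximum of order below any prescribed temperature. A peak found at a fixed number of jumps is a crossover set by that number.

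**Jump randomness and vacancy trapping.** Let $\sigma^2$ be the long-time mean square displacement of the vacancy per jump along a cubic axis, for barriers obeying Eq. (1).

**Proposition 4.** *At every $T>0$, $\sigma^2\ge C^{-1}$, uniformly in $L$.*

A broad barrier spectrum can make transport very slow, but it cannot extinguish transport at a positive temperature. Likewise, changing saddle energies at fixed state energies changes the jump randomness $R$ and the multiplicity $\mathrm{Var}(R)$ of ref. [1]. It leaves $\mu$ and the $\lambda_k$ unchanged, so it enters the results above only through their constants.

## Discussion

These results replace an extrapolation from finite runs with statements that hold for a whole class of alloys and for arbitrarily large cells. They agree with the downward drift of the ordering peak observed in ref. [1], and show that in this class the drift does not stop. The confinement reported in ref. [2] can be decisive on practical time scales, but in this class it is not a permanent loss of transport. Equation (3) also adds a requirement to the size scalability of a network. For a network without detailed balance, an error that decreases as $1/L$ is sufficient to guarantee the correct long-time order.

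The analysis has limits. The constants are not optimized, and they do not predict a numerical peak temperature for NbMoTa. Infinite-range elastic interactions are excluded. The network of ref. [1] does not enforce Eq. (1), and its reported mean error does not establish the uniform bound used here. The exponent $5/3$ is optimal over all initial states, but a random solid solution may order sooner. Finally, Theorem 1 concerns relaxation rates and does not exclude the differences in transient domain growth seen in refs. [6,7].

## Methods

### Quadratic forms and local rearrangements

We use comparison of quadratic forms[11]. Set $\pi(\eta,x)=\mu(\eta)/N_a$. By Eq. (1), $p$ is reversible with respect to

$$\tilde\pi(s)\propto e^{-\beta(H+U)(s)}\sum_{s'}e^{-\beta E(s\to s')}.$$

Both $\tilde\pi/\pi$ and the nonzero values of $p$ lie between $C^{-1}$ and $C$. Permuting a bounded number of sites changes $\pi$ by a factor of at most $C$.

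Let $\eta^{xy}$ be $\eta$ with sites $x$ and $y$ exchanged. For a function $F$ of the state, define

$$\|F\|_x^2=\sum_{\eta:\,\eta_x=a}\pi(\eta,x)F(\eta,x)^2,\qquad \|F\|^2=\sum_x\|F\|_x^2,$$

$$d(x,y)^2=\sum_{\eta:\,\eta_x=a}\pi(\eta,x)\,[F(\eta^{xy},y)-F(\eta,x)]^2,\qquad D(F)=\sum_x\sum_{y\sim x}d(x,y)^2,$$

where $y\sim x$ denotes nearest neighbors. The min–max values of $D(F)/\|F\|^2$ agree with the $\nu_k$ within a factor $C$.

Put $P=2r+3$ and $r_1=3(q+1)(2P+1)$. Define

$$g(x)^2=\sum_{s=(\eta,x)}\pi(s)\sum_\gamma[F(\gamma s)-F(s)]^2,$$

where $\gamma$ runs over permutations of the sites within distance $r_1$ of $x$.

**Lemma 1.** $\sum_xg(x)^2\le CD(F)$.

*Proof.* Enclose these sites in a fixed-size parallelepiped spanned by three primitive nearest-neighbor vectors. Its bonds along these vectors form a three-dimensional grid graph. Wilson's theorem[12] states that on a 2-connected graph with more than seven vertices that is not a cycle, closed vacancy walks realize every even permutation of the other vertices.

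To reach $\gamma s$, first move the vacancy to its target site. The remaining permutation can be chosen even, because the parallelepiped contains two identical atoms. Hence $s$ and $\gamma s$ are joined by a bounded number of jumps inside the parallelepiped. The weights along this path are comparable to $\pi(s)$, and each transition is used by a bounded number of pairs $(s,\gamma)$. Cauchy–Schwarz gives the claim. ∎

### Vacancy transport without a trail

The next lemma is a vacancy analogue of Quastel's moving particle lemma[10], from which we take the idea of grouping sites with equal fields. A *track* is a sequence of sites at mutual distances greater than $r$.

**Lemma 2.** *For every track $x_0,\dots,x_m$,*

$$d(x_0,x_m)\le C\sum_{0<|i-j|\le q+1}d(x_i,x_j).$$

*Proof. Reduction to $q$ site types.* Fix the atoms off the track. The weight is then proportional to $\prod_iw_i(\eta_{x_i})$, on a set of configurations invariant under permutations of the track. We can normalize so that $1\le w_i\le W=e^{\beta J}$, where $J$ bounds the change in $H$ on altering one site.

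Let $M=qW$. For elements $t,u$, put $v_t(u)=1+M\mathbf 1_{u=t}$. Direct substitution gives

$$w_i=\sum_t\frac{w_i(t)-\bar w_i}{M}\,v_t,\qquad \bar w_i=\frac{\sum_tw_i(t)}{q+M}<1.$$

The weight is therefore a positive combination of products $\prod_iv_{t_i}(\eta_{x_i})$. Each $d^2$ is linear in the weight. By Minkowski's inequality, it suffices to prove the lemma for one such product, with the outside atoms fixed. Call $t_i$ the *type* of site $x_i$. Types stay fixed when atoms move.

*A shuttle.* Consider a list of sites with contents $(V,c_1,\dots,c_k)$, where $V$ is the vacancy. Its ends can be exchanged in three passes:

1. Move $V$ forward to obtain $(c_1,\dots,c_k,V)$.
2. For $j=k-1,\dots,1$, apply $(c_j,c_k,V)\to(V,c_k,c_j)\to(c_k,V,c_j)$.
3. Move $V$ forward to obtain $(c_k,c_1,\dots,c_{k-1},V)$.

Each move spans at most two list intervals, and each interval is crossed at most five times.

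Suppose all interior sites of the list have type $t$. The weight of the list is the permutation-invariant product of the factors $v_t$, times two end corrections in $[(1+M)^{-1},1+M]$. Throughout the shuttle, it therefore stays within a factor $(1+M)^4$ of its initial value.

*Nested shuttles.* Begin with the single move $x_0\to x_m$. At stage $t=1,\dots,q$, replace every move by a shuttle. The list for this shuttle consists of the two ends of the move and all track sites of type $t$ between them.

After stage $t$, each move passes over at most one site of each of the first $t$ types. The final moves $x_i\to x_j$ thus have $|i-j|\le q+1$, and each occurs at most $5^q$ times. At most $q$ nested shuttles are unfinished at any moment, so the weight stays within a factor $(1+M)^{4q}$ of its initial value.

The sequence of moves depends only on the types. The map from the initial state to the state before any given move is therefore injective. Summing the increments of $F$ and applying the triangle inequality proves the lemma. ∎

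Choose $X\subset\mathbb Z/L\mathbb Z$ with consecutive gaps in $[P,2P]$. A *grid* $\Gamma$ is a lattice translate of $X^3$. Define

$$D_\Gamma(F)=\sum_{z,z'\in\Gamma,\ |z-z'|\le r_1}d(z,z')^2.$$

Lemma 1 gives $D_\Gamma(F)\le CD(F)$.

**Lemma 3.** *For every $F$,*

$$\sum_{x,y}d(x,y)^2\le CNL^2D(F),\tag{6}$$

$$d(x,y)^2\le CD_\Gamma(F)\qquad(x,y\in\Gamma).\tag{7}$$

*Proof.* We use the method of random paths[13]. Suppose $|x-y|>r$. Choose a uniform point $\xi$ in the continuous periodic cell, and follow shortest straight segments from $x$ to $\xi$ to $y$. Sample this route at steps of at most one, round each point to a nearest grid site, and erase loops. Delete the grid sites within distance $r$ of $x$ or $y$, of which there are at most two. Then attach $x$ and $y$ as ends.

The result is a track with steps of at most $3(2P+1)$. It lies in $\Gamma$ if $x$ and $y$ do. A segment from $x$ passes within distance $P$ of a site $z$ only if its direction lies in a solid angle $O((1+|z-x|)^{-2})$. The direction of $\xi-x$ has bounded density, and the same statements hold for $y$. Averaging Lemma 2 gives

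$$d(x,y)\le C\sum_z\left[(1+|z-x|)^{-2}+(1+|z-y|)^{-2}\right]g(z).$$

This also holds for $|x-y|\le r$, since then $d(x,y)\le g(x)$. Young's inequality and $\sum_z(1+|z|)^{-2}=O(L)$ give Eq. (6).

For $x,y\in\Gamma$, the same bound holds with only moves within $\Gamma$ retained in $g$. Cauchy–Schwarz and $\sum_z(1+|z|)^{-4}=O(1)$ then give Eq. (7). ∎

Let $f(\eta)=N_a^{-1}\sum_{x:\eta_x=a}F(\eta,x)$ be the average of $F$ over vacancy positions. Exchanging two $a$ sites leaves $\eta$ unchanged, so

$$\|F-f\|^2\le\frac1{2N_a}\sum_{x,y}d(x,y)^2\le CL^2D(F).\tag{8}$$

### Simultaneous updates by one vacancy

For a bond $b$, let $s^b$ be the state with the contents of its two sites exchanged, vacancy included. The heat-bath update

$$\Pi_bF(s)=\frac{\pi(s)F(s)+\pi(s^b)F(s^b)}{\pi(s)+\pi(s^b)}$$

is an orthogonal projection. On functions of $\eta$ alone, $K=\sum_b(1-\Pi_b)$ has the eigenvalues $\lambda_k$.

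Choose for each bond one representation $z+\{u,u'\}$, with $z\in X^3$ and $u\in[0,2P)^3$. Sorting by $(u,u')$ divides the bonds into a bounded number of classes. To a class $B$, assign the grid $\Gamma=X^3+u+(r+2,0,0)$. To its bond $b=z+\{u,u'\}$, assign the nearby grid site $y_b=z+u+(r+2,0,0)$.

The sites $y_b$ are distinct, and every site of $\Gamma$ is more than $r$ from every bond of $B$. Distinct bonds of $B$ are more than $2r$ apart, so their projections commute. Write $\Pi_B=\prod_{b\in B}\Pi_b$.

**Lemma 4.** $\|(1-\Pi_B)F\|^2\le CND(F)$.

*Proof. Vacancy on the grid.* Number the bonds of $B$ and set

$$Q_j=\Pi_{b_1}\cdots\Pi_{b_{j-1}}(1-\Pi_{b_j}).$$

These are mutually orthogonal projections with sum $1-\Pi_B$. They preserve the vacancy position when it lies in $\Gamma$. Exchanges within $\Gamma$ affect neither the bonds of $B$ nor their conditional weights, so they commute with every $Q_j$. Hence

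$$\sum_jD_\Gamma(Q_jF)\le D_\Gamma(F).$$

Fix $y\in\Gamma$. Apply Eq. (7) to each $Q_jF$, with its own destination $y_{b_j}$:

$$\|Q_jF\|_y^2\le CD_\Gamma(Q_jF)+C\|Q_jF\|_{y_{b_j}}^2.$$

The last norm is at most $\|(1-\Pi_{b_j})F\|_{y_{b_j}}\le g(y_{b_j})$. Summing over $j$ and using Lemma 1 gives

$$\|(1-\Pi_B)F\|_y^2\le CD(F).\tag{9}$$

*Vacancy anywhere.* At most one bond of $B$ lies within distance $r$ of a site $x$. Let $B_x$ be $B$ without this bond. Exchanges in $B$ do not change which bond is excluded by the vacancy. On each orbit of these exchanges, apply the inequality $1-\Pi\Pi'\le(1-\Pi)+(1-\Pi')$ for commuting projections. This gives

$$\|(1-\Pi_B)F\|^2\le\sum_xg(x)^2+\sum_x\|(1-\Pi_{B_x})F\|_x^2.$$

Let $y$ be a grid site nearest to $x$. Exchanging $x$ and $y$ commutes with $\Pi_{B_x}$, and $1-\Pi_{B_x}\le1-\Pi_B$. Therefore

$$\|(1-\Pi_{B_x})F\|_x\le g(x)+C\|(1-\Pi_B)F\|_y.$$

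Square, sum over the $N$ sites, and use Eq. (9) and Lemma 1. ∎

### Proof of Theorem 1

If $F$ depends only on $\eta$, then $D(F)\le CN^{-1}\langle F,KF\rangle$. The upper bound follows from the min–max principle.

For the lower bound, take any $F$ and its average $f$, and put $\Sigma=\sum_B\|(1-\Pi_B)f\|$. Lemma 4, Eq. (8) and $L^2\le N$ give $\Sigma^2\le CND(F)$.

We now use the argument of the detectability lemma[14,15]. Apply all bond projections to $f$, class by class. Call the successive functions $f_i$ and the final one $\phi$. Once $\Pi_b$ has been applied, $\|(1-\Pi_b)f_i\|$ vanishes. Later projections that commute with $\Pi_b$ cannot increase this norm. Any other step $j$ increases it by at most $\|f_j-f_{j-1}\|$. Each projection commutes with all but a bounded number of the others, so

$$\langle\phi,K\phi\rangle\le C\sum_j\|f_j-f_{j-1}\|^2=C(\|f\|^2-\|\phi\|^2).$$

Because projections are contractions, the function obtained after each complete class is within $\Sigma$ of $f$. By Pythagoras, each class therefore lowers the squared norm by at most $4\Sigma^2$. It follows that

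$$\left\langle f,\frac K{1+K}f\right\rangle=\min_\chi\left(\|f-\chi\|^2+\langle\chi,K\chi\rangle\right)\le C\Sigma^2,$$

where the inequality uses $\chi=\phi$. Adding Eq. (8) gives

$$\left\langle f,\frac K{1+K}f\right\rangle+\|F-f\|^2\le CND(F).$$

The map $F\mapsto f$ is an orthogonal projection. The form on the left thus has the eigenvalues $\lambda_k/(1+\lambda_k)$, followed by eigenvalues equal to one. The min–max principle proves Eq. (2). Finally, a function of one site is affected by only eight bonds, so $\lambda_1\le8$. This gives the statement on relaxation times. ∎

### Free-energy inequality

Write $\mathrm{KL}$ for relative entropy and $S$ for Shannon entropy. In this and the next subsection, constants are uniform for $T\ge T_{\min}$, and $A$ may depend on $\zeta$.

**Lemma 5.** *For every $\zeta>0$, all large $L$ and every distribution $\rho=\psi^2\mu$,*

$$\mathrm{KL}(\rho|\mu)\le\zeta N+\frac AN\sum_{x,y}\mathbb E_\mu[\psi(\eta^{xy})-\psi(\eta)]^2.$$

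*Proof.* Fix a large integer $\ell$. Cover all but $o(N)$ sites with disjoint cubes of side $\ell$, whose number is a multiple of $\ell$. Partition the cubes uniformly at random into groups of $\ell$. Each group $G$ has $|G|=2\ell^4$ sites.

Let $H_G$ collect the interactions inside individual cubes of $G$. Let $\mathbf n_G$ be the vector of element counts in $G$, and let $Z_G(\mathbf n)$ be the partition function of $H_G$ at fixed counts. Then $H=\sum_GH_G+O(N/\ell)$.

Let $I_G$ be the mean relative entropy of $\rho$ with respect to $\mu$, conditional on the atoms outside $G$. This conditioning fixes $\mathbf n_G$, so

$$I_G=\mathbb E_\rho[\beta H_G+\ln Z_G(\mathbf n_G)]-S_\rho(\eta_G|\eta_{G^c})+O(|G|/\ell).$$

The chain rule gives $S(\rho)\ge\sum_GS_\rho(\eta_G|\eta_{G^c})$. For the full partition function $Z$, subadditivity of entropy and the Gibbs variational principle give

$$\ln Z=S(\mu)-\beta\mathbb E_\mu H\le\sum_G\left[\mathbb E_\mu\ln Z_G(\mathbf n_G)+q\ln(|G|+1)\right]+O(N/\ell).$$

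Since $\mathrm{KL}(\rho|\mu)=\beta\mathbb E_\rho H-S(\rho)+\ln Z$, we obtain

$$\mathrm{KL}(\rho|\mu)\le\sum_GI_G+\sum_G(\mathbb E_\mu-\mathbb E_\rho)\ln Z_G(\mathbf n_G)+O(N/\ell).\tag{10}$$

Changing the element of one atom changes $\ln Z_G$ by at most $\beta J+\ln|G|$. For any fixed $\eta$, a group is a random sample of $\ell$ cubes. Its counts therefore differ from $|G|$ times the overall concentrations by $O(|G|/\sqrt\ell)$ on average. The second sum in Eq. (10) thus averages to $O(N\ell^{-1/2}\ln\ell)$. Choose $\ell$ so that the errors total at most $\zeta N$.

Each conditional state space has bounded size and bounded weight ratios. It is connected by exchanges between different cubes of $G$. Its logarithmic Sobolev inequality bounds $I_G$ by $A\sum\mathbb E_\mu[\psi(\eta^{xy})-\psi(\eta)]^2$, summed over those exchanges. Two given cubes share a group with probability at most $A/N$. Averaging Eq. (10) completes the proof. ∎

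### Proof of Theorem 2

*Upper bound.* For $\|F\|=1$, let $\psi^2$ be the average of $F^2$ over vacancy positions. Then $\mathrm{KL}(F^2\pi|\pi)\le\mathrm{KL}(\psi^2\mu|\mu)+\ln N$.

A vacancy at $x$ exchanges the atoms at $y$ and $z$ by the moves $x\to y\to z\to x$. An exchange involving $x$ is a single move. The reverse triangle inequality and Eq. (6) give

$$\sum_{y,z}\mathbb E_\mu[\psi(\eta^{yz})-\psi(\eta)]^2\le C\sum_{x,y,z}\left[d(x,y)^2+d(y,z)^2+d(z,x)^2\right]\le CN^2L^2D(F).$$

Insert this into Lemma 5. Replacing $\pi$ by $\tilde\pi$ changes norms and entropy functionals by factors of at most $C$ (the Holley–Stroock perturbation lemma[16]). After adjusting $\zeta$, every distribution $F^2\tilde\pi$ satisfies

$$\mathcal H:=\mathrm{KL}(F^2\tilde\pi|\tilde\pi)\le\tfrac12\zeta N+ANL^2\mathcal E,\qquad \mathcal E:=\sum_{s,s'}\tilde\pi(s)p(s,s')[F(s')-F(s)]^2.\tag{11}$$

Now let $F^2\tilde\pi$ evolve under the predicted probabilities $\hat p$. These satisfy $|\hat p-p|\le(e^{2\beta\varepsilon}-1)p\le7\beta\varepsilon p$. Using $\ln u\le u-1$, reversibility of $p$ and Cauchy–Schwarz,

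$$\frac{d\mathcal H}{dn}\le2\sum_{s,s'}\tilde\pi(s)\hat p(s,s')F(s)[F(s')-F(s)]\le-\mathcal E+14\beta\varepsilon\sqrt{\mathcal E}\le-\tfrac12\mathcal E+98\beta^2\varepsilon^2.$$

Initially $\mathcal H\le CN$, and at all times $Nh\le\mathcal H+\ln C$. Equation (11) and Grönwall's inequality give Eq. (3).

*Lower bound.* Choose $\theta>0$ so that elements other than $a$ occupy a fraction at least $2\theta$ of the sites. Start with no $a$ sites in a slab of thickness $\theta L$. Let $Y$ count the $a$ sites in the middle third of the slab, which has $N'$ sites.

Put $m_j=\mu(Y=j)$. Counting exchanges across the boundary of this region gives

$$m_j(N'-j)(N_a-j)\le Cm_{j+1}(j+1)N.$$

For a small fixed $\alpha>0$, this implies $m_j\le m_{j+1}/2$ for $j\le2\alpha N$. Hence $\mu(Y<\alpha N)\le2^{2-\alpha N}$.

One jump changes the summed depth of the $a$ sites inside the slab by at most one. Reaching $Y\ge\alpha N$ therefore takes at least $\alpha\theta NL/3$ jumps. The Carne–Varopoulos bound[17] states that

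$$p^k(s,s')\le2\sqrt{\tilde\pi(s')/\tilde\pi(s)}\;e^{-\mathrm{dist}(s,s')^2/2k},$$

where the distance is the least number of jumps. After summing over states, the probability that $Y\ge\alpha N$ after $k$ jumps is at most $\exp[CN-(\alpha\theta NL)^2/18k]$. This tends to zero for $k\le2cN^{5/3}$ if $c$ is small.

For $n\le cN^{5/3}$, it follows that $\rho_n(Y<\alpha N)\to1$. The inequality $\mathrm{KL}(\rho|\mu)\ge\rho(\mathcal A)\ln[1/\mu(\mathcal A)]-\ln2$, applied to $\mathcal A=\{Y<\alpha N\}$, gives $h(n)\ge c$ after decreasing $c$. ∎

### Proof of Eq. (4) and Corollary 3

The entropy inequality and convexity give

$$t\,\mathbb E_{\rho_n}Y\le Nh+\ln\mathbb E_\mu e^{tY}\le Nh+t\langle Y\rangle_t.$$

Applying this to $Y$ and $-Y$ proves Eq. (4).

Let $\bar\omega(\beta)=-\mathbb E_\mu H/N$, so that $\bar\omega'=\mathrm{Var}_\mu(H)/N$. We first bound this derivative below. By assumption, there is a pattern on a finite box $Q$ whose energy changes under a rearrangement of its interior. Here the interior consists of the sites more than $r$ from the outside.

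Any configuration can be made to show this pattern by exchanging the sites of $Q$ with outside atoms. There are at least $(cN)^{|Q|}$ ways to do so, and each outcome arises in at most $N^{|Q|}$ ways. The weight changes by a bounded factor, so the probability of the pattern is bounded below.

Take a number proportional to $N$ of disjoint translates of $Q$. Condition on all atoms outside their interiors and on the composition of each interior. The interiors are then independent. Each one compatible with the pattern contributes a variance bounded below. Thus $\bar\omega'\ge c_1>0$ on any bounded interval of $\beta$.

Set $\beta_0=1/k_BT_0$, and apply Eq. (4) with $Y=-H$ and $t=\beta_0/3$. If $h_*$ bounds $h(n)$ for all $T\ge T_0/2$, then for $T\ge T_0$,

$$\omega_n(T_0/2)-\omega_n(T)\ge\bar\omega(5\beta_0/3)-\bar\omega(4\beta_0/3)-\frac{6h_*}{\beta_0}\ge\frac{c_1\beta_0}3-\frac{6h_*}{\beta_0}.$$

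Theorem 2 makes $h_*$ small enough to prove Eq. (5).

For a run of exactly $n$ jumps, apply the result to its last $n_0=\lceil AN^{5/3}\rceil$ jumps. A Poisson count of mean $n_0$ differs from $n_0$ by $O(\sqrt{n_0})=o(N)$ on average. This changes the energy per site by $o(1)$. ∎

### Proof of Proposition 4

The variational formula for diffusion[18] is

$$\sigma^2=\min_F\sum_{s,s'}\tilde\pi(s)p(s,s')\,[\ell_1(s,s')+F(s')-F(s)]^2,$$

where $\ell_1$ is the vacancy displacement along the chosen axis. Lemmas 1 and 2 use only the additivity of increments along paths. They remain valid when the displacement is added to each increment of $F$, measured along the track in Lemma 2. Define $g$ with these increments and the minimizing $F$.

A line of $\Gamma$ parallel to the axis closes around the periodic cell. Two sites $x,y$ on it are joined by two tracks. These produce the same final state, with displacements that differ by $L$. By translation invariance, $\pi$ assigns weight $1/N$ to the vacancy being at $x$. The triangle inequality and Lemma 2 give

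$$LN^{-1/2}\le C\sum_{z\in\rm line}g(z),\qquad\text{and hence}\qquad L/N\le C\sum_{z\in\rm line}g(z)^2.$$

There are at least $(L/2P)^2$ disjoint lines. Summing over them and applying Lemma 1 gives $1\le C\sigma^2$. ∎

## Data availability

This study is analytical. No data were generated and no simulations were performed.
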